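\documentclass{elsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\K}{\mathbf{K}}
\newcommand{\gl}{\mathrm{G}}
\newcommand{\sn}{\mathfrak{S}_n}
\newcommand{\sa}{\mathfrak{s}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}
\begin{frontmatter}
\title{Nilpotent invariants of the commuting scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that, in every odd characteristic, the ring of invariants of the scheme of $m$ commuting $n\times n$ matrices has nonzero nilpotent elements once $n$ and $m$ are large. Thus it is not generated by coefficients of characteristic polynomials, and it is not the ring of multisymmetric functions. In other words, the higher-dimensional Chevalley restriction theorem fails for the general linear group in these characteristics.
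\end{abstract}
\end{frontmatter}

\section{Introduction}
Let $\K$ be an infinite field and $P$ the polynomial ring in $m$ variables over $\K$. We write $A$ for the coordinate ring of the space of $m$-tuples of $n\times n$ matrices, and $I$ for the ideal generated by the entries of their commutators. The spectrum of $A_P=A/I$ is the commuting scheme. The group $\gl=\mathrm{GL}(n,\K)$ acts on it by conjugation.

Let $C_P\subset A_P^{\gl}$ be generated by the coefficients of the characteristic polynomials of the elements of $P$, and let $D$ be the coordinate ring of the diagonal tuples. Restriction gives a map $\Delta':A_P^{\gl}\to D^{\sn}$ to the multisymmetric functions. F.~Vaccarino \cite{vac} proved that $\Delta'$ maps $C_P$ isomorphically onto $D^{\sn}$ and that its kernel is the nilradical of $A_P^{\gl}$. He and M.~Domokos \cite{dom} proved that this kernel vanishes in characteristic zero. This leaves the question whether it vanishes in positive characteristic. Our answer is the following.

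\begin{thm}\label{main}
Suppose that $\K$ has characteristic $p>2$. There are $n_0,m_0$, depending only on $p$, such that $A_P^{\gl}$ is not reduced for $n\ge n_0$ and $m\ge m_0$. In particular $C_P\ne A_P^{\gl}$ and $\Delta':A_P^{\gl}\to D^{\sn}$ is not injective.
\end{thm}

\begin{rem}
The earlier results on this question are positive. For characteristic zero see also \cite{gg,pro}, and see \cite{cn} for the Chevalley restriction problem for other groups. X.~Xia \cite{xia} proved that $\Delta'$ is an isomorphism when $p$ exceeds an explicit bound. For $m=2$ and $p>n$ the ring $A_P$ itself is reduced, by J.~Sempliner and X.~Yang \cite{sy}.
\end{rem}

\begin{rem}
The idea is as follows. On an open subset of the commuting variety we find a function $F$ which is invariant modulo three families of functions $u_1,u_2,u_3$. We then arrange a nilpotent function which is killed by high Frobenius powers of the $u_i$, but not by the same power of $F$. Its product with that power of $F$ is invariant.

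The difficulty is to extend all this to the whole scheme. The extension costs degrees that are singly exponential in $n$. We therefore build into the scheme the equations of E.~Mayr and A.~Meyer \cite{mm}, which make the Frobenius exponent doubly exponential. Equations are encoded by incidence conditions, after von Staudt, Mn\"ev and R.~Vakil \cite{vak}. Other deformations are excluded by the method of trivial negative tangents of A.~Iarrobino, J.~Emsalem \cite{ie} and J.~Jelisiejew \cite{jel}.
\end{rem}

Section 2 provides $F$ and a nonvanishing criterion. Sections 3 and 4 construct a point of the commuting scheme, and Section 5 describes its neighbourhood. The theorem is proved in Section 6.

Invariants commute with field extension, so we take $\K$ algebraically closed of characteristic $p>2$. We put $q=p^2$ and $r=q-1$. Constants, including those implied by $O(\cdot)$, depend only on $p$.

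\section{Flags and Frobenius powers}\label{flags}
Suppose that $n=r(c+1)$ with $c\ge 3q$, and put $k=rc$. Write $W=\K^n=S\oplus W'\oplus Q$ with $S=Q=\K^r$. Put $L=\mathrm{GL}(S)\times\mathrm{GL}(Q)$ and $L'=\SL(S)\times\SL(Q)$.

An $L$-module $U$ gives a bundle on the variety of flags of type $S\subset S\oplus W'$. We denote its sections by $H^0(U)$. They are equivariant functions $\gl\to U$, and they depend on $g$ only through $\iota=g|_S$ and $\pi=\mathrm{pr}_Q\,g^{-1}$. We take $\mathcal L=(\det S^*\otimes\det Q)^c$ and $U=U_S\oplus U_Q$, where
\[U_S=\mathrm{Sym}^2S^*\otimes(\Lambda^{r-1}S^*)^{\otimes2}\otimes(\det S^*)^{c-2}\otimes(\det Q)^c\]
and $U_Q$ is obtained by exchanging $S^*$ and $Q$. Define a surjection $\varepsilon:U\to\mathcal L$ on both summands by
\[aa'\otimes\alpha\otimes\alpha'\mapsto(a\wedge\alpha)(a'\wedge\alpha')+(a'\wedge\alpha)(a\wedge\alpha').\]
As a map of $L'$-modules, $\varepsilon$ does not depend on $c$.

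\begin{lem}\label{coker}
The cokernel of $H^0(U)\to H^0(\mathcal L)$ is the trivial one-dimensional $\gl$-module.
\end{lem}
\begin{pf}
By \cite{abw}, a Schur module is the tensor product of the exterior powers given by its columns, modulo the images of the maps $\Lambda^{a+t}\otimes\Lambda^{b-t}\to\Lambda^a\otimes\Lambda^b$, $t\ge1$, for adjacent columns. This presents $H^0(\mathcal L)$ as a quotient of $(\Lambda^rW^*)^{\otimes c}\otimes(\Lambda^rW)^{\otimes c}$.

The space $H^0(U)$ is spanned by products of sections of its tensor factors. Indeed these tensor products are filtered by Schur functors, and multiplication of sections of dominant line bundles on the full flag variety is surjective \cite[Ch.~3]{bk}. The relations coming from $\varepsilon$ therefore turn the tensor product above into $\Lambda^kW^*\otimes\Lambda^kW$.

The relations between equal columns vanish there, because $p$ divides $\binom{r+t}{t}$ for $1\le t\le r$. The remaining ones are the multiples of the divided powers $\varpi^{(1)},\dots,\varpi^{(r)}$ of $\varpi=\sum e_i^*\wedge e_i$. So the cokernel is dual to the annihilator of these elements in bidegree $(r,r)$ of $\Lambda(W^*\oplus W)$.

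A weight vector in this annihilator is a function $\theta$ on the $d$-subsets of a set with $n-2(r-d)$ elements, where $d\le r$. Its sum over the $d$-subsets of any $(d+t)$-set is zero, for $1\le t\le r$. We show by induction on $d$ that $\theta$ is constant, and zero if $d<r$. For two elements $a,b$, the function $T\mapsto\theta(T\cup a)-\theta(T\cup b)$ satisfies the conditions for $d-1$. It vanishes, so $\theta$ is constant. For $d<r$ take $t=r-d$ and use $\binom rd\equiv\pm1\pmod p$. Thus the annihilator is spanned by the invariant $\varpi^{(r)}$.\qed
\end{pf}

Fix $\varphi\in H^0(\mathcal L)$ outside the image of $H^0(U)$. Let $\Omega$ be the $L'$-variety of the points
\[\omega=(\ell_1,\ell_2,\ell_3,w_1,w_2,w_3,\nu)\in(L')^3\times(U^*)^3\times\K,\qquad w_1+w_2+w_3=\nu\varepsilon.\]
Let $W^{(1)},W^{(2)},W^{(3)}\subset W'$ be spanned by disjoint sets of basis vectors. Let $H_i$ consist of the elements of the parabolic subgroup which have trivial image in $L$, fix $W^{(i)}$ pointwise, and preserve the span of the other basis vectors.

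We denote by $\mathcal I_i$ the ring of regular functions on $\gl\times\Omega$ which depend only on $(g,\ell_i,w_i)$ and are invariant under
\[(g,\omega)\mapsto(gbh,b^{-1}\omega),\qquad b\in L',\ h\in H_i.\]
We denote by $\mathcal O_e$ the polynomials of degree at most $e$ in the entries of $g,g^{-1},\omega$.

\begin{prop}\label{three}
There is a constant $C$ with the following property. If $N>Ce$ is a power of $p$ and $0\ne\psi\in\mathcal O_e$ depends only on $\omega$, then
\[\psi\cdot(\nu\varphi(g))^N\notin\mathcal O_e\mathcal I_1+\mathcal O_e\mathcal I_2+\mathcal O_e\mathcal I_3.\]
\end{prop}
\begin{pf}
Suppose that it equals $f_1+f_2+f_3$ with $f_i\in\mathcal O_e\mathcal I_i$. Taking components, we may assume that all terms are homogeneous in $(w_1,w_2,\nu)$ and have the weight of $\varphi^N$ under the centre of $L$.

Each $f_i$ has degree at most $e$ along translations that fix $w_i$. Translate $(w_1,w_2,w_3)$ by $t(a,0,-a)+t'(a',-a',0)$. Then $f_2$ and the left side have degree at most $e$ in $t$, and $f_3$ has degree at most $e$ in $t'$. So no term of $f_1$ has both degrees above $e$. Translating further by $t'(0,a',-a')$, we see that no term of $f_1(w_1+ta+t'a',w_2)$ has both degrees above $2e$.

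A monomial in $w_1$ occurring in $f_1$ has degree at least $N-e$. Split it into factors of $p$-power degree according to the $p$-adic digits of its exponents. If no factor had degree $N$, we could divide the factors into two groups of degree above $2e$. By Lucas' theorem this contradicts the preceding paragraph.

The same holds for $f_2,f_3$. Hence $f_i=\langle a_i,w_i^{(N)}\rangle$, where the superscript denotes Frobenius twist and $a_i:\gl\times\Omega\to U^{(N)}$ has degree at most $e$ in $(w_1,w_2,\nu)$. Comparing coefficients of $N$-th powers gives
\[a_1=a_2=a_3=:a,\qquad\varepsilon(a)=\psi\varphi^N.\]
Using $f_1$ and $f_2$, we see that $a$ has degree $O(e)$ in all of $\omega$.

Consider the Borel subgroup of the $\SL_2$ of a simple root. It involves only two basis vectors, so it lies in $LH_i$ for some $i$. Let $b(t)=\left(\begin{smallmatrix}t&1\\0&1/t\end{smallmatrix}\right)$ in this subgroup, and write it as a product of a central element of $L$, an element of $L'$ and one of $H_i$. The function $a$ is exactly equivariant for the first factor. The invariance of $\mathcal I_i$ under the other two, and the bound in $\omega$, show that $b(t)\,a(gb(t),\omega)$ has degree $O(e)$ in $t$.

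Fix $\omega$ with $\psi(\omega)\neq0$. The restriction of $a$ to the lower unitriangular matrices is a section of $U^{(N)}$ on the big cell of the full flag variety. Since
\[\left(\begin{smallmatrix}1&0\\t&1\end{smallmatrix}\right)=\left(\begin{smallmatrix}1/t&-1\\1&0\end{smallmatrix}\right)b(t),\]
it has a pole of order $O(e)$ along each component of the boundary $\partial$ of that cell. For $e'<N$ the $N$-th power map $\mathcal O\to\mathrm{Fr}_*\mathcal O(e'\partial)$ splits \cite[\S1.4, \S2.3]{bk}. Applying a splitting to our section, we obtain a global section of $U$ with image $\psi(\omega)^{1/N}\varphi$. This contradicts the choice of $\varphi$.\qed
\end{pf}

\section{A rigid algebra and its modules}
Fix a large constant $l$ and integers $d_0,\dots,d_l\ge3$ with sum $j$ prime to $p$. We require that $r$ divide the product of any $l-1$ of the numbers $\gcd\{\binom{d_s}{i}:0<i<d_s\}$. For this it suffices to let enough $d_s$ be powers of each prime factor of $r$. Let $B$ be a power of $p$, which will be taken large.

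We call $0,\dots,l$ \emph{slots} and the elements of $\mathbb Z/B$ \emph{letters}. A \emph{block} is a pair $v=(s,u)$ of a slot and a letter, and it carries a space $V_v$ of dimension $d_s$. Distinct blocks \emph{clash} if they share a slot or a letter. Put
\[V=\bigoplus V_v,\qquad E=\Lambda V/(V_vV_{v'}:v,v'\text{ clash}),\qquad R=\bigoplus_iE_i\otimes\Lambda^i\K^j.\]
A \emph{position} is an injective map $e$ from slots to letters. The products $\theta_e$ of the volume elements of its blocks form a basis of $E_j=R_j$.

Let $\zeta_1,\dots,\zeta_j$ be the basis of $\K^j$, and write $a_i=a\otimes\zeta_i$ for $a\in V$. Then $R=P/J$, where $P=\mathrm{Sym}(V\otimes\K^j)$, so that $m=Bj^2$. The ideal $J$ is generated by the quadrics $a_ia_h$ and the quadrics $x_iy_h$ with $x,y$ in clashing blocks.

\begin{lem}\label{rigid}
A linear map $\theta:J_2\to R_{\le2}$ which respects the linear syzygies of $J$ is the restriction of a derivation $P\to R$.
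\end{lem}
\begin{pf}
The algebra $E$ is the exterior face ring of a flag complex in which any four vertices have a common neighbour. This complex is connected and simply connected, links of vertices are connected, and links of edges are nonempty. Multiplication by a generic $a\in V$ makes $E\otimes\mathrm{Sym}V^*$ a direct sum of reduced cochain complexes of links. Hence it is exact at $E_i$ for $i\le2$.

We may assume that $\theta\ne0$ is homogeneous, of degree $\gamma$, for the $\mathbb Z^j$-grading. At most four coordinates of $\gamma$ are nonzero. Choose $h\ne h'$ with $\gamma_h=\gamma_{h'}=0$.

\emph{Step 1: we may assume $\theta(a_ia_h)=0$ for all $a,i$.} If $\gamma\ne0$, some $\gamma_i$ is negative, and only this $i$ matters. Then $a_{h'}\theta(a_ia_h)=a_i\theta(a_ha_{h'})=0$. By exactness $\theta(a_ia_h)$ is $a_h$ times a linear function of $a$, and we subtract a derivation.

If $\gamma=0$, write $\theta(a_ia_{i'})=D_{ii'}(a)\otimes\zeta_i\zeta_{i'}$. The syzygies give $aD_{ii'}=aD_{i'i''}$ for distinct indices. Thus $aD_{12}=aD_{23}=aD_{34}=aD_{42}=aD_{21}=-aD_{12}$. Since $p$ is odd, all $aD_{ii'}$ vanish, and we conclude in the same way.

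\emph{Step 2.} Modulo the quadrics of Step 1 and their polarizations, we have $b_ha_ia_{i'}\equiv-b_ia_ha_{i'}\equiv0$ for every $b\in V$. Hence $\theta(a_ia_{i'})=0$ for all $i,i'$. Then $\theta(x_iy_{i'})$ is killed by all $b_i$ and $b_{i'}$, so it has the form $\theta_{ii'}(xy)\otimes\zeta_i\zeta_{i'}$. The syzygies give $\theta_{ii'}=\theta_{i'i''}$. We are left with a single map $\theta$ from the quadratic relations of $E$ to $E_2$, which respects their linear syzygies.

\emph{Step 3.} Let $x\in V_v$ and $y\in V_{v'}$, where $v,v'$ clash. If the block of $z$ clashes with $v'$, then
\begin{equation}\label{syz}z\,\theta(xy)=-x\,\theta(zy),\end{equation}
and there is a symmetric identity for $v$.

Suppose that a monomial $z_1z_2$ of $\theta(xy)$ has no factor in $V_v$ or $V_{v'}$. In the array of blocks, three rows and columns pass through $v$ or $v'$, and one of them contains neither $z_1$ nor $z_2$. Choose $z$ on it, outside $v$ and $v'$, with $zz_1z_2\ne0$. This contradicts (\ref{syz}) or its symmetric form.

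As $x\theta(xy)=y\theta(xy)=0$ and $d_s\ge3$, it follows that $\theta(xy)=x\lambda_v(y)+\lambda_{v'}(x)y$. Here $\lambda_v(y)\in V$ is determined modulo the blocks that clash with $v$. Suppose that $v,v''$ both clash with $v'$ but not with each other. By (\ref{syz}), $\lambda_v(y)$ and $\lambda_{v''}(y)$ agree in every block where both are determined. Fix a block $v^*\ne v'$. The blocks that clash with $v'$ but not with $v^*$ are connected under the relation of not clashing. So the $\lambda_v(y)$ come from one vector $\lambda(y)$, and $\lambda$ defines the required derivation.\qed
\end{pf}

A family $\Phi=(y_e)$ of maps $y_e:Q\to S$, indexed by the positions, defines a linear map $R\to\Hom(Q,S)$ supported in degree $j$. Let $W(\Phi)$ be the image of the induced map $R\otimes Q\to R^*\otimes S$, which we call the \emph{Hankel matrix}. It is a graded $R$-module.

Up to signs, the Hankel matrix is a direct sum of \emph{slices}. To get a slice, fix the letters in some slots and divide the other slots, called \emph{free}, into two sets. The slice is the block matrix $(y_e)$ whose rows and columns are indexed by the letters in these two sets. The fixed slots are those where the volume element is split nontrivially between the two factors $R$. By the choice of the $d_s$, a slice with at most two free slots has multiplicity divisible by $r$.

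\begin{lem}\label{tnt}
Suppose that all slices with at least three free slots have maximal rank. Suppose also that any two non-clashing blocks lie in three positions with general $y_e$. Put $W=W(\Phi)$.
\begin{enumerate}
\item[(a)] $R_{\le3}$ acts faithfully on $W$, and $\End_P(W)_{\le2}=R_{\le2}$.
\item[(b)] A derivation $P\to\End_\K(W)$ of negative degree is uniquely the sum of an inner derivation and a translation, that is, a derivation sending the variables to scalars.
\end{enumerate}
\end{lem}
\begin{pf}
By the rank hypothesis, $W$ and its dual are free over $R$ in their first four degrees. So an endomorphism of degree $i\le2$ is given on $Q$ by $\sum\mu\otimes T_\mu$ and dually by $\sum\mu\otimes T'_\mu$, where $\mu$ runs over the monomial basis of $R_i$. If $\mu$ divides $\theta_e$, pairing with $\theta_e/\mu$ gives $y_eT_\mu=T'_\mu y_e$. Three general $y_e$ force $T_\mu$ to be scalar. This proves (a).

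A derivation maps $J$ to $\End_P(W)$. By (a) and Lemma \ref{rigid}, one of negative degree vanishes on $J$ after we subtract a unique translation. It then gives a class of negative degree in $\mathrm{Ext}^1_R(W,W)$, represented by a map $\ker(R\otimes Q\to W)\to W\subset R^*\otimes S$. Since $R^*$ is injective, this extends to a map $R\otimes Q\to R^*\otimes S$ of negative degree. Such a map is zero.\qed
\end{pf}

\section{Equations and rank conditions}
\subsection{The counter}
We use the relations of \cite{mm} with base $p$. At level $0$ they are $\mathsf{sc}_h=\mathsf{fc}_h\mathsf b_h^p$ for $1\le h\le4$. At each further level we add new variables, written in capitals, while lower case refers to the preceding level. The new relations are
\begin{gather*}
\mathsf S=\mathsf Q_1\mathsf{sc}_1,\qquad \mathsf Q_1\mathsf{fc}_1\mathsf b_1=\mathsf Q_2\mathsf{sc}_2,\qquad \mathsf Q_2\mathsf{fc}_2=\mathsf Q_3\mathsf{fc}_3,\\
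\mathsf Q_3\mathsf{sc}_3\mathsf b_1=\mathsf Q_2\mathsf{sc}_2\mathsf b_4,\qquad \mathsf Q_3\mathsf{sc}_3=\mathsf Q_4\mathsf{fc}_4\mathsf b_4,\qquad \mathsf Q_4\mathsf{sc}_4=\mathsf F,\\
\mathsf Q_2\mathsf C_h\mathsf{fb}_2=\mathsf Q_2\mathsf C_h\mathsf B_h\mathsf{fb}_3\qquad(1\le h\le 4).
\end{gather*}
We need the main lemma of \cite{mm} with negative powers of the top-level $\mathsf B_h$ allowed, so we include its proof.

\begin{lem}\label{count}
At level $t$ put $N=p^{2^t}$. The only monomials equivalent to $\mathsf{SC}_h$ that involve $\mathsf S$ or $\mathsf F$ are $\mathsf{SC}_h$ and $\mathsf{FC}_h\mathsf B_h^N$. They are joined by a chain of substitutions along which the exponent of $\mathsf B_h$ does not decrease. Every equivalent monomial is $w\mathsf B_h^a$, where $w$ is free of the top-level $\mathsf B$'s, $\deg w\le10\sqrt N$, $0\le a\le N$, and $w$ determines $a$.
\end{lem}
\begin{pf}
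The case $t=0$ is clear. Put $e=\sqrt N$. Top-level relations apply only to monomials involving $\mathsf S,\mathsf F,\mathsf s$ or $\mathsf f$. Between such monomials, by induction, lower relations can only exchange $\mathsf{sc}_i$ and $\mathsf{fc}_i\mathsf b_i^e$. Omit $\mathsf C_h$ and put $v_a=\mathsf b_1^{e-1-a}\mathsf b_4^a\mathsf B_h^{ae}$. The monomials
\begin{gather*}
\mathsf S,\quad \mathsf Q_1\mathsf{sc}_1,\quad \mathsf Q_1\mathsf{fc}_1\mathsf b_1v_a,\quad \mathsf Q_2\mathsf{sc}_2v_a,\quad \mathsf Q_i\mathsf{fc}_i\mathsf b_2^{e-u}\mathsf b_3^u\mathsf B_h^uv_a\ \ (i=2,3),\\
\mathsf Q_3\mathsf{sc}_3\mathsf B_h^ev_a,\quad \mathsf Q_4\mathsf{fc}_4\mathsf b_4\mathsf B_h^ev_a,\quad \mathsf Q_4\mathsf{sc}_4\mathsf B_h^N,\quad \mathsf{FB}_h^N,
\end{gather*}
for $0\le a<e$ and $0\le u\le e$, form a set closed under these moves. Letting $u$ and then $a$ increase gives the chain. The bound for $\deg w$ grows by at most $3e+4$ from one level to the next. Finally, two values of $a$ for one $w$ would make $\mathsf{SC}_h$ equivalent to its product with a nontrivial power of $\mathsf B_h$.\qed
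\end{pf}

From now on $N=p^{2^B}$. Take three copies of the system of level $B$. In the $i$-th copy write $b_i$ for $\mathsf B_1$ and $\mathsf F_i$ for $\mathsf F$, and add the relation $\mathsf F_i=0$. We call all these the \emph{counter relations}. We write $\beta$ for the variables other than the $b_i$, and $\Sigma$ for the product of the three monomials $\mathsf{SC}_1$. The relations hold at $\beta=0$.

\subsection{The module}
A \emph{site} is an injective map from the slots $1,\dots,l$ to letters. Thus a position is a pair $(u,\mathbf A)$ of a letter and a site. Let $e_\alpha$, $\alpha\in\mathbb Z/q$, be the $r$ basis vectors of $S$ and their sum, and define $e_\alpha^*\in Q^*$ likewise. For $\omega\in\Omega$ put $\mathbf a_{i\alpha}=\ell_ie_\alpha$ and $\mathbf b_{i\alpha}=\ell_ie^*_\alpha$.

Let $\rho_1,\rho_2,\rho_3$ be parameters. List as $\xi_1,\xi_2,\dots$ the scalars
\[1,\quad\rho_i,\quad\bar w,\quad\rho_i\bar w\qquad(i=1,2,3),\]
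where $\bar w$ runs over the coordinates of $\ell_i^{-1}w_i$. These are said to have \emph{type} $i$. For $a\in\mathbb Z/B$ let $\mathbf A_a=(a+q,\dots,a+lq)$. At the \emph{main positions} $e=(a-sq,\mathbf A_a)$ we put
\begin{equation}\label{heavy}
y_e=\xi_s\,\mathbf a_{i\alpha}\mathbf b_{i\alpha},\qquad i=\text{type of }\xi_s,\quad\alpha=a\bmod q.
\end{equation}
For fixed $s$ these $B$ positions contain every block exactly once.

\begin{prop}\label{circuit}
For large $B$, the values (\ref{heavy}) extend to a family $\Phi$ depending on $\omega,\rho,\beta$, a parameter $\eta$, and auxiliary parameters, such that all other $y_e$ vanish at $\eta=0$. It has the following properties, where $\Phi_0$ is a general member with $\beta=0$.
\begin{enumerate}
\item[(a)] Lemma \ref{tnt} applies to $\Phi_0$. We have $n=\dim W(\Phi_0)=r(c+1)\le B^{O(1)}$ with $c\ge3q$. We put $k=rc$ and $b_i=\rho_i^{kB-1}$.
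\item[(b)] Modulo the counter relations, all slices of $\Phi$ have constant rank near $\Phi_0$.
\item[(c)] Consider any deformation of $\Phi_0$ over a local $\K$-algebra in which the slices have constant rank. Fixed $L$-invariant rational expressions in its entries give values of $\omega,\rho,b,\beta$ which satisfy the counter relations and $b_i=\rho_i^{kB-1}$. Moreover there are units $\chi_u,\chi'_a$ and automorphisms $\iota$ of $S$ and $\pi$ of $Q$ such that, at each main position $e=(u,\mathbf A_a)$,
\begin{equation}\label{shape}y_e=\chi_u\chi'_a\,\xi_s\,\iota\,\mathbf a_{i\alpha}\mathbf b_{i\alpha}\,\pi.\end{equation}
\end{enumerate}
\end{prop}
\begin{pf}
The \emph{column} of a site $\mathbf A$ is $(y_{(u,\mathbf A)})_u$. We prescribe the columns of $O(B)$ sites. Each has an invertible entry and a bounded number of nonzero entries. All remaining $y_e$ are general.

\emph{Gates.} A \emph{gate} consists of $h$ sites that differ in one slot only. Their columns are supported on a common set of $h$ letters, and the first column is a combination, with coefficients on the right, of the others, which are independent. The slice whose free slots are $0$ and the slot of the gate is block triangular. One diagonal block is the $h\times h$ block matrix of the gate, and the other is general and invertible. Zero entries are slices too. So a gate remains a gate in every deformation as in (c). The same holds for \emph{dual gates}, which have coefficients on the left.

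A column \emph{carries} $X\in\End(S)$ at the letters $(u,u')$ if its entries there are $\gamma$ and $-X\gamma$, with $\gamma$ general, and its other entries vanish. We use four constructions.
\begin{itemize}
\item A \emph{wire} is a chain of gates with $h=2$, whose columns all carry $X$.
\item Columns carrying $X,Y,Z$ at $(u,u'),(u',u''),(u,u'')$ form a gate exactly when $Z=YX$.
\item A column having $\gamma,-X\gamma$ among its entries is a combination of a column carrying $X$ and of columns with one entry. This gate \emph{reads} $X$.
\item A column $(\gamma,-X\gamma,-Y\gamma)$ at $(u,u',u'')$ is a combination of columns carrying $Z$ at $(u,u')$ and $1$ at $(u',u'')$ exactly when $Z=X+Y$.
\end{itemize}
If a wire carries a scalar, its gates are also dual gates. In a deformation we then have $X\gamma=\gamma X'$ for three general $\gamma$, so $X$ stays scalar.

For each letter $u\ne0$ take a wire carrying $1$ at $(0,u)$. In a deformation it carries a unit $\chi_u$, and we divide every $y_{(u,\mathbf A)}$ by $\chi_u$, with $\chi_0=1$. Products with these units move a value to any pair of letters. In this way we can impose any polynomial equations on scalars and on elements of $\End(S)$, and dually on elements of $\End(Q)$. A scalar is recovered as $r^{-1}$ times a trace.

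\emph{Equations.} Fix an isomorphism $\gamma:Q\to S$ and general $X_1,X_2\in\End(S)$. At three unused letters of $\mathbf A_a$ put $\eta\gamma,-\eta X_1\gamma,-\eta X_2\gamma$. Read $X_1,X_2$ by gates and $\gamma^{-1}X_1\gamma,\gamma^{-1}X_2\gamma$ by dual gates, and equate the readings for all $a$. This keeps the first of the three entries independent of $a$ up to a scalar.

Introduce a system of matrix units in $\End(S)$. Introduce scalars $\eta^{-1},\rho,\omega$, with the equations of $\Omega$. Read each main entry against $\eta\gamma$, and equate the result to its expression in the matrix units given by (\ref{heavy}). In a deformation the matrix units define $\iota$, the first entries define $\pi$ and $\chi'_a$, and (\ref{shape}) follows.

Compute $b_i$ from $1$ by $B$ steps $b\mapsto b^2\mu$, each with its own scalar $\mu$ subject to $(\mu-1)(\mu-\rho_i)=0$. The choice of these roots, which persists under deformation, gives any exponent below $2^B$. Finally impose the counter relations. In these last two groups of equations we use the variables $\beta+1$ and start each sum from a general scalar. Then every value carried is an invertible scalar.

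\emph{Placement.} We have $O(B)$ bounded trees of gates, joined by wires, with a bounded number of wires at each tree. These bounds do not depend on $l$. We may suppose that each $\mathbf A_a$ lies in its own tree and that no wire joins two such trees.

Give each gate of a tree, and the first step of each wire leaving it, a slot of its own. Lead a wire from both ends to a new site by changing one slot at a time, with different last slots on the two sides. Choose all new letters at random, distinct from those used in neighbouring pieces. Two sites in pieces that do not meet a common tree agree outside four slots with probability $O(B^{4-l})$. So there is a placement with two properties. First, the prescribed sites that agree with a given site outside one slot are at most one site, or exactly one gate. Second, only $O(1)$ of them agree with a given site outside four slots.

\emph{Ranks.} A slice with $h\ge3$ free slots contains $O(B^2)$ prescribed positions, and $O(B)$ if $h\le4$. Its positions are the edges of an edge-transitive bipartite graph. A random translate of a matching that covers the smaller side contains a given edge with probability $O(B^{-\lceil h/2\rceil})$. Some translate therefore consists of general entries, and the slice has maximal rank.

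By the placement, the same is true for $h\le2$, except for single entries and the two slices attached to each gate. Those exceptions which depend on $\beta$ or on the roots $\mu$ involve only scalar multiples of the $\gamma$'s, and each such scalar is zero or a unit. Their ranks are the prescribed ones as soon as the counter relations hold. This proves (b), and shows that $n$ does not depend on the choice of roots. Each slice has rank or multiplicity divisible by $r$, so $r$ divides $n$. Also $B\le n\le r\dim R\le B^{O(1)}$. We may thus choose the roots to give the exponent $kB-1$.\qed
\end{pf}

We write $W=W(\Phi_0)$, so that $W_0=Q$ and $W_j=S$. We write $x_0$ for the corresponding commuting tuple.

\section{Local equations and degree bounds}
We call a number \emph{tame} if it is at most $2^{B^{O(1)}}$. Polynomials, rational functions and varieties in $B^{O(1)}$ variables are tame if their degrees are. For large $B$, each tame number is smaller than $N^{1/4}$. We use two standard results.
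\begin{itemize}
\item Intersections, components and closures of images of tame varieties are tame. A tame variety is cut out as a set by tame polynomials \cite{hei}.
\item An ideal generated by tame polynomials contains a tame power of its radical \cite{kol}.
\end{itemize}
The next lemma is the usual B\'ezoutian argument, as in \cite{ss}.

\begin{lem}\label{bez}
Let $Y$ be a tame irreducible affine variety with ideal $\pp$, smooth at $x_0$.
\begin{enumerate}
\item[(a)] Let $f_1,\dots,f_h\in\pp$ be tame, with differentials forming a basis of the conormal space at $x_0$. Then $s\pp\subset(f_1,\dots,f_h)$ for a tame $s$ with $s(x_0)\ne0$.
\item[(b)] A rational function on $Y$ with tame graph, regular at $x_0$, is a quotient of tame polynomials whose denominator is nonzero at $x_0$.
\end{enumerate}
\end{lem}
\begin{pf}
Choose general linear coordinates $(z,t)$ with $Y$ finite and generically \'etale over the $t$-space. Write $f(z,t)-f(z',t)=\mathbf M\cdot(z-z')$ and let $s=\Tr(\det\mathbf M)$, the trace being over $(z',t)\in Y$. For $a\in\pp$ the element $\det\mathbf M\cdot(a(z,t)-a(z',t))$ lies in the ideal of the $f(z,t)$ and $f(z',t)$. Taking traces gives $sa\in(f)$. On $Y$ the polynomial $s$ is the Jacobian $\det(\partial f/\partial z)$. This proves (a).

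For (b) take for the $f_i$ equations of general cones over $Y$. Choose the projection so that the given function $\theta$ is regular on the fibre through $x_0$. Then $s\theta=\Tr(\theta\det\mathbf M)$, whose coefficients are tame rational functions of $t$, regular at the image of $x_0$.\qed
\end{pf}

Let $Y$ be the closed variety of tuples $x=x^0+x'$, not necessarily commuting, where $x^0$ is scalar and $x'$ raises some filtration with quotients of dimensions $\dim W_i$. Let $\pp$ be its ideal and $X\subset Y$ the set of commuting tuples. Both are stable under the group $\mathbb G$ generated by $\gl$, scalings and translations.

\begin{lem}\label{filt}
$Y$ is smooth at $x_0$. The scalar part and the filtration are regular there. We have $s\pp\subset I$ for a tame $s$ with $s(x_0)\ne0$.
\end{lem}
\begin{pf}
$Y$ is the image of a vector bundle over a flag variety under a proper map. The fibre over $x_0$ is one point, since $Q$ generates $W$. The differential there is injective by Lemma \ref{tnt}. This gives the first two claims.

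By Lemma \ref{bez}(b), choose a basis adapted to the filtration and given by tame rational functions on the ambient space. The components of degree less than $2$ of the commutators in this basis vanish on $Y$. By Lemma \ref{tnt}(b) their differentials cut out $T_{x_0}Y$. Now apply Lemma \ref{bez}(a).\qed
\end{pf}

For a monomial $f\in P_j$, with a fixed order of its factors, we call $y(f)=f(x')$ a \emph{top word}. It maps the first quotient of the filtration to its last step. Fix a top word $y_0$ of rank $r$ at $x_0$. Where $y_0$ has rank $r$, the tuple $\mathbf X=(y(f)y_0^{-1})_f$ of $r\times r$ matrices is $\mathbb G$-invariant up to conjugation.

We normalize the variables of $P$ on a cover. Choose $\dim R_2$ monomials $f'\in P_{j-2}$ such that, at $x_0$, the forms $f\mapsto\mathrm{tr}(y(ff')y_0^{-1})$ on $P_2$ have common kernel $J_2$. Near $x_0$ their common kernel is a point $J(x)$ of a Grassmannian.

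Let $\mathfrak t\subset\Hom(J_2,R_2)$ be the image of $\mathfrak{gl}(P_1)$. It is also the image of $\mathfrak{sl}(P_1)$, because scaling one basis vector of $V$ preserves $J$ and has trace $j\ne0$. Choose a linear section $Z$ of $\SL(P_1)$ through $1$ with $T_1Z\cong\mathfrak t$. Choose a linear projection $\vartheta$ of a chart of the Grassmannian which is bijective on $\mathfrak t$. The map $g\mapsto\vartheta(gJ_2)$ on $Z$ is finite \'etale over a dense open set. Moving $x_0$ by a general element of $Z$ and renaming the variables, we may assume that this set contains $\vartheta(J_2)$.

Thus the equation $\vartheta(J(x))=\vartheta(gJ_2)$, $g\in Z$, defines a finite \'etale cover of a neighbourhood of $x_0$ in $Y$. It has a base point $\tilde x_0=(x_0,1)$. It is given by a tame monic polynomial $\mu(z)$ whose coefficients are rational functions of $\vartheta(J(x))$. Let $\mathcal R$ be the ring of $\mathbb G$-invariant elements of $\mathcal O_{Y,x_0}$, and put $\tilde{\mathcal R}=\mathcal R[z]/(\mu)$. The \emph{entries} of an element of $\tilde{\mathcal R}$ are those of its multiplication matrix in the basis $1,z,z^2,\dots$.

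Applying Proposition \ref{circuit}(c) to the top words of $g^{-1}x$, we obtain invariant functions $\omega,\rho,b,\beta$ near $\tilde x_0$.

\begin{prop}\label{local}
There are a tame $\kappa\in\tilde{\mathcal R}$ with $\kappa(\tilde x_0)\ne0$, and a $\mathbb G$-stable ideal $\sa\subset A$ generated by tame polynomials not all zero at $x_0$, with the following properties.
\begin{enumerate}
\item[(a)] $\sa\pp\subset I$, and the cover is defined wherever $\sa\ne0$. The element $\kappa$ is divisible by a polynomial in $\K[z]$ that vanishes at the other points over $x_0$.
\item[(b)] The elements $z,\kappa,\kappa\beta,\kappa b_i$ lie in $\tilde{\mathcal R}$, and $\sa$ multiplies their entries into $\K[Y]$. It multiplies into $I\K[Y]$ the entries of each counter relation, homogenized with $\kappa$.
\item[(c)] Call a point of the cover of $X$ \emph{good} if $\sa$ and $\kappa$ do not vanish there. At a good point the top words of $g^{-1}x$ vanish on $J$ and satisfy (\ref{shape}), where now $\iota:S\to W$ and $\pi:W\to Q$ are as in Section \ref{flags}. Moreover $\omega\in\Omega$ and $b_i=\rho_i^{kB-1}$.
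\item[(d)] There is a tame polynomial $\delta$ in the traces of words in $\mathbf X$, with $\delta(x_0)\ne0$, such that $\sa\ne0$ at each point of $X$ where $y_0$ has rank $r$ and $\delta\ne0$.
\end{enumerate}
\end{prop}
\begin{pf}
Write $a\equiv0$ if $sa\in\sum_\nu I\K[Y]z^\nu$ for a tame $s\in\sum_\nu\K[Y]z^\nu$ with $s(\tilde x_0)\ne0$. This relation is preserved by $B^{O(1)}$ steps of linear algebra with tame coefficients and invertible pivots.

Let $x''$ be the graded tuple associated with $g^{-1}x$, and put $\theta(f)=f(x'')$ for $f\in J_2$. Modulo $I$, the map $\theta$ satisfies three sets of linear equations: its values commute with $x''$, it respects the linear syzygies, and $\vartheta(J(x))-\vartheta(gJ_2)=0$. At $\tilde x_0$ the first two sets define $\mathfrak t$, by Lemmas \ref{tnt} and \ref{rigid}. The third then forces zero. Cramer's rule gives $\theta\equiv0$.

So $x''$ defines an $R$-module modulo $I$. The Hankel matrix of its top words factors through this module and has rank $n$ at $\tilde x_0$. Hence all slices have constant rank, and the equations of Proposition \ref{circuit}(c) hold in the sense of $\equiv$. Let $s$ be one multiplier for all of them. Since the equations are invariant, every $\mathbb G$-translate of $s$ is a multiplier too.

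We claim that each tame $\mathbb G$-stable neighbourhood $\mathcal V$ of $\tilde x_0$ in the cover of $X$ contains the locus where $y_0$ has rank $r$ and $\kappa\ne0$, for some tame polynomial $\kappa$ in $z$ and traces of words in $\mathbf X$ with $\kappa(\tilde x_0)\ne0$.

Consider the closed set of pairs $(\mathbf X,z)$ whose Hankel ranks are at most the $\dim W_i$. Where equality holds, $\mathbf X$ determines $\mathrm{gr}\,x$ up to isomorphism. If $\mathrm{gr}\,x\in\mathcal V$ then $x\in\mathcal V$, because $\mathrm{gr}\,x$ lies in the closure of $\mathbb Gx$. So it suffices to separate the base point from a tame closed set that is stable under conjugation. The tuple $\mathbf X(x_0)$ generates the matrix algebra. Near it, traces of words of bounded length define the quotient by the free action of $\mathrm{PGL}_r$. The image of our closed set is therefore closed there, and tame. This proves the claim. The same argument applies on $X$ itself.

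Apply the claim to the locus where some translate of $s$ is nonzero. Multiply $\kappa$ by the invariant denominators that occur in Proposition \ref{circuit}(c) and by the polynomial in (a). By the Nullstellensatz bound, after replacing $\kappa$ by a tame power, it lies in the ideal generated by $I$ and the translates of $s$, up to a tame factor from $A$ that is nonzero at $x_0$. Let $\sa$ be generated by the translates of one tame polynomial, nonzero at $x_0$, that is divisible by this factor, by the polynomial of Lemma \ref{filt}, and by all the remaining denominators. Then (a)--(c) hold, and the claim on $X$ gives (d).\qed
\end{pf}

\section{Invariants}
At a good point, rescale $\iota$ so that $\prod\chi_u\prod\chi'_a=1$ in (\ref{shape}). This requires a $B$-th root. For $a\in H^0(U)$ put
\[F=\nu\,\varphi(\iota,\pi),\qquad u_{i,a}=\langle a(\iota,\pi),w_i\rangle.\]
Their $B$-th powers are tame regular functions on the good locus, homogeneous of degree $jkB$ in $x$. By Lemma \ref{coker} and the equation of $\Omega$, for each $g\in\gl$ there is an $a$ with
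\begin{equation}\label{coc}gF^B-F^B=u_{1,a}^B+u_{2,a}^B+u_{3,a}^B.\end{equation}
Let $\mathcal H$ be the span of $F^B$, the $u_{i,a}^B$ and the $b_iu_{i,a}^B$. It is a $\gl$-module.

\begin{lem}\label{val}
Let $v$ be a valuation of the function field of a component of the good locus, nonnegative on $A$. Put $d=v(\Lambda^r\iota)+v(\Lambda^r\pi)$. Then $d\ge0$, and $v(h)\ge d/r$ for $h\in\mathcal H$.
\end{lem}
\begin{pf}
Give the basis vectors of $V$ general weights with sum zero on each block, and the $\zeta_i$ general weights with sum zero. The variables of $P$ then have distinct weights, and $R_j$ has weight zero.

The lattice spanned by the original variables has a triangular basis with respect to the normalized ones. Its diagonal entries $\lambda_{a,i}$ satisfy $\sum v(\lambda_{a,i})=0$, since $g\in\SL(P_1)$. Top words in this basis are integral. By weights, the off-diagonal entries do not contribute to a monomial of weight zero. Hence $v(y_e)+\sum v(\lambda_{a,i})\ge0$, where the sum is over the factors of any monomial representing $\pm\theta_e$. Add these inequalities over the $j$ cyclic shifts of the indices $i$, and over the main positions with a fixed $s$. Each variable occurs once, so $\sum_ev(y_e)\ge0$.

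Fix a type $i$, and put
\[\epsilon=\min_\alpha v(\iota\mathbf a_{i\alpha})+\min_\alpha v(\mathbf b_{i\alpha}\pi),\qquad
\lambda=\frac1q\sum_\alpha\bigl(v(\iota\mathbf a_{i\alpha})+v(\mathbf b_{i\alpha}\pi)\bigr)\ge\epsilon.\]
We have shown that $\lambda+v(\xi_s)\ge0$ for all $\xi_s$ of type $i$. Any $r$ of the $q$ vectors $\mathbf a_{i\alpha}$ have determinant $\pm1$, and likewise for the $\mathbf b_{i\alpha}$. Omitting those of least valuation gives $d\ge q\lambda-\epsilon\ge r\lambda\ge0$.

Let $t$ be the minimum of $0$ and the $v(\bar w)$. Evaluating in the frames $\ell_i$, we get $v(u_{i,a})\ge t+2r\epsilon+(c-2)d$. Since $c\ge3q$, this yields
\[v(u_{i,a}^B)-d/r\ \ge\ Bt+(kB-1)\lambda.\]
The right side is nonnegative, because $\lambda\ge0$ and $\lambda+t\ge0$. It stays so when $\lambda$ is replaced by $\lambda+v(\rho_i)$, which treats $b_iu_{i,a}^B$.

Finally, the flag extends over the valuation ring, and $H^0(U)$ generates the bundle $U$, which maps onto $\mathcal L$. So $F$ is an integral combination of the $u_{i,a}$.\qed
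\end{pf}

Let $b$ be a large tame multiple of $B$. The product of $\delta$ with the $b$-th power of any $r\times r$ minor of $y_0$ is a polynomial in $(x,x^0)$. By Proposition \ref{local}(d), it vanishes at the points of $X$ where $\sa$ does. The ratio $\sigma=\delta\cdot\bigl(\Lambda^ry_0/\Lambda^r\iota\otimes\Lambda^r\pi\bigr)^b$ is a $\mathbb G$-invariant function on the good locus, nonzero at $\tilde x_0$. Replacing it by a tame power, and $b$ accordingly, we have $v(\sigma)+bd\ge2v(\sa)$ for all $v$ as above.

Let $M\ge rb$ be a tame power of $p$, to be fixed in Lemma \ref{nonzero}. Then
\begin{equation}\label{two}v(\sigma h^M)\ge2v(\sa)\qquad(h\in\mathcal H).\end{equation}

\begin{lem}\label{lift}
There are a tame $e$, a tame power $M'$ of $p$, and an additive $\gl$-equivariant map $h\mapsto\hat h$ from $\mathcal H$ to the polynomials in $z$ of degree at most $e/2-2$ with coefficients in $\sa^eA_P$, such that:
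\begin{enumerate}
\item[(a)] $\hat h=(\kappa\sigma h^M)^{M'}$ on the good locus, and the coefficients of $\hat h$ are homogeneous of degree $jkBMM'$;
\item[(b)] for $h=u_{i,a}^B$, the difference $\kappa^{MM'}\widehat{b_ih}-(\kappa b_i)^{MM'}\hat h$ is killed modulo $I$ by a tame power of $\sa$.
\end{enumerate}
\end{lem}
\begin{pf}
By (\ref{two}) and the valuative criterion, $\psi=\sigma h^M$ is integral over the ideal $\sa^2$. It satisfies an equation $\psi^t+a_1\psi^{t-1}+\dots+a_t=0$ with $a_i\in\sa^{2i}$ and $t$ tame. Indeed, on each component take the characteristic polynomial over a Noether normalization of the Rees algebra. Its degree is tame. Then multiply over the components and take the homogeneous part.

For a large tame power $M_1$ of $p$ we get $\psi^{M_1}\in\sum_{i<t}\sa^{2(M_1-t)}\psi^i$. The functions $\kappa^{M_1}\psi^i$, extended by zero over $\kappa=0$, are polynomials in $z$. Their denominators are cleared by $\sa^{M_1+t'}$, with $t'$ tame and independent of $M_1$. So $(\kappa\psi)^{M_1}$ is a polynomial in $z$ of degree less than $\deg\mu$, with coefficients in $\sa^{2\deg\mu+4}(A_P)_{\rm red}$. It is unique, because $\sa(A_P)_{\rm red}$ embeds in the functions on the locus $\sa\ne0$.

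Now raise this polynomial to a tame power $M_2$ of $p$ that kills the nilradical of $A_P$. This defines $\hat h$, with $M'=M_1M_2$ and $e=M_2(2\deg\mu+4)$. Uniqueness gives additivity, equivariance and homogeneity. The identity in (b), with $M_1$ in place of $M'$, holds on the reduced cover. Clearing denominators and raising to the power $M_2$ proves (b).\qed
\end{pf}

Put $T=N/(MM')$. Let $\phi$ be a polynomial of degree at most $T$ in $\kappa,\kappa\beta,\kappa b_i$. Let $h_1,\dots,h_T\in\mathcal H$ and $\hat h_t=\sum_\nu h_{t\nu}z^\nu$, with the $h_{t\nu}$ lifted to $\sa^e$. Define
\[\Theta(\phi;h_1,\dots,h_T)=\sum_{\nu_1,\dots,\nu_T}\bigl[\Tr(\phi z^{\nu_1+\dots+\nu_T})\,h_{1\nu_1}\cdots h_{T-1,\nu_{T-1}}\bigr]\,h_{T\nu_T}\ \in A_P.\]
Here $\Tr:\tilde{\mathcal R}\to\mathcal R$. By Proposition \ref{local}(b), half of the factors $h_{t\nu}$ already clear the denominators of the trace. So the expression in brackets lies in $\K[Y]$, and the brackets denote a lift to $A$. The choice of this lift is irrelevant, since $\sa\pp\subset I$.

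We can move a second factor out of the brackets, so $\Theta$ is symmetric in the $h_t$. It is therefore independent of the lifts of all the $h_{t\nu}$, additive in each $h_t$, and $\gl$-equivariant. The spare factors also give two rules, by Proposition \ref{local}(b) and Lemma \ref{lift}(b).
\begin{enumerate}
\item[(i)] $\Theta=0$ if $\phi$ is a multiple of a homogenized counter relation.
\item[(ii)] A factor $(\kappa b_i)^{MM'}$ of $\phi$ and an argument $u_{i,a}^B$ may be replaced together by $\kappa^{MM'}$ and $b_iu_{i,a}^B$.
\end{enumerate}
We set
\[f=\Theta(\kappa^{31\sqrt N}\Sigma;\,F^B,\dots,F^B)\in\sa A_P.\]
It is homogeneous of degree $jkBN$.

\begin{lem}\label{inv}
The element $f$ is $\gl$-invariant.
\end{lem}
\begin{pf}
Since $T$ is a power of $p$ and $\Theta$ is symmetric, the map $h\mapsto\Theta(\phi;h,\dots,h)$ is additive. By (\ref{coc}) it is enough to show that $\Theta(\kappa^{31\sqrt N}\Sigma;h,\dots,h)=0$ for $h=u_{i,a}^B$.

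Follow the chain of Lemma \ref{count} in the $i$-th counter, using rule (i) at each step. Whenever $MM'$ factors $b_i$ have accumulated, move them to an unused argument $h$ by rule (ii). The monomial in $\beta,b_i$ always has degree at most $30\sqrt N+MM'$, so there are enough factors $\kappa$. There are $T=N/(MM')$ transfers, one for each argument. The last monomial is divisible by $\mathsf F_i$, and rule (i) gives zero.\qed
\end{pf}

\begin{lem}\label{nonzero}
For a suitable tame $M$ and large $B$ we have $f\ne0$.
\end{lem}
\begin{pf}
We evaluate on the family $\Phi$. Enlarge $\K$ to contain the auxiliary parameters. Put $\rho_i=\tau_i^j$ and $\eta=\eta_1^{j+2}$, and let $\mathbb F=\K(\Omega)(\tau_1,\tau_2,\tau_3,\eta_1)$.

In each degree choose a maximal invertible submatrix of the Hankel matrix. The usual formula for multiplication in these bases defines a graded tuple $x(\beta)$ over $\mathbb F[[\beta]]$ with tame rational entries. By Proposition \ref{circuit}(b), it is $W(\Phi)$ modulo the counter relations. Its commutators are combinations of those relations with tame coefficients.

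\emph{The limit $\eta=0$.} Let $\Phi_\infty$ consist of the main entries (\ref{heavy}) alone. For each $\alpha$ the three $\mathbf a_{i\alpha}$ are independent, and so are the three $\mathbf b_{i\alpha}$. Therefore
\[W(\Phi_\infty)=S\oplus W^{(1)}\oplus W^{(2)}\oplus W^{(3)}\oplus Q.\]
Here $W^{(i)}$ is the sum over $\alpha$ of the parts of degree $1,\dots,j-1$ of the apolar algebras of the scalar forms $\sum\xi_s\theta_e^*$ of type $i$ and class $\alpha$. The action is a sum $x_\infty=x^{(1)}+x^{(2)}+x^{(3)}$, where $x^{(i)}$ enters $W^{(i)}$ by the $\mathbf b_{i\alpha}$ and leaves it by the $\mathbf a_{i\alpha}$.

Each scalar form is bilinear in the volume elements $\theta_u$ of slot $0$ and $\theta_{\mathbf A}$ of the disjoint sites, with an invertible circulant matrix. Over $E$ its apolar algebra has the following basis: the products of proper divisors of $\theta_u$ and $\theta_{\mathbf A}$ for the positions $(u,\mathbf A)$ that occur; the $\theta_u$ and $\theta_{\mathbf A}$; one further vector for each nontrivial proper divisor; and the socle. In this basis the structure constants are $0,\pm1,\pm\xi_s$.

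Apply this to the form divided by $\rho_i$, and multiply all variables by $\tau_i$. We get $x^{(i)}=\sum_{a\le1}\tau_i^ax^{(i)}_a$. The entries of $gx_a^{(i)}g^{-1}$ have bounded degree and lie in $\mathcal I_i$.

Consider in $x(0)$ the lattice generated by $Q$ over the local ring at $\eta=0$. Its reduction maps onto $W(\Phi_\infty)$, with kernel in degrees $1,\dots,j-1$. Rescale the part of degree $d$ of this kernel by $\eta_1^{d+1}$. Thus, after a tame change of basis in $W'$, we have $x(0)\equiv x_\infty\pmod{\eta_1}$, where $x_\infty$ is extended by zero.

\emph{A linear form.} Define an $\mathbb F$-linear form $\lambda$ on $\mathbb F[[\beta]]$ as follows. On a monomial $w$ put $\lambda(w)=\prod b_i^{-a_i}$ if $w\prod b_i^{a_i}$ is equivalent to $\Sigma$ under the binomial relations, and put $\lambda(w)=0$ otherwise. By Lemma \ref{count} it has these properties:
\begin{itemize}
\item it vanishes in degrees above $30\sqrt N$ and on multiples of the binomial relations;
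\item $\lambda(\Sigma H)=H(0)$;
\item $\lambda(\mathsf F_iH)$ is $b_i^{-N}$ times a sum of coefficients of $H$, multiplied by nonpositive powers of the other $b$'s.
\end{itemize}

Suppose $f=0$. Then a homogeneous polynomial representing it by the defining formula is a combination of entries of commutators. Evaluate this identity at $gx(\beta)g^{-1}$ and apply $\lambda$.

At $\beta=0$ we have $J(x)=J_2$, so the cover splits over $\mathbb F[[\beta]]$. On the sheets other than that of $\tilde x_0$, the function $\kappa$ lies in $(\beta)$. So $\lambda$ kills their contribution to the trace. On the sheet of $\tilde x_0$, the functions $\beta$ agree with the parameters $\beta$ modulo the counter relations. The $T$-th power of $\widehat{F^B}$ is constant modulo $(\beta)^T$. Hence the left side becomes
\begin{equation}\label{left}
(\kappa\sigma)^{N/M}\Bigl(\kappa^{31\sqrt N}+\sum_i\lambda(\mathsf F_iH_i)\Bigr)(\nu\varphi(g))^{BN}
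\end{equation}
for some series $H_i$. The right side becomes $\sum_i\lambda(\mathsf F_iH_i')$, where $H'_i$ is a combination, with tame coefficients, of products of $jkBN-2$ entries of $gx(\beta)g^{-1}$.

\emph{Degrees.} Expansion in $\beta$ up to degree $30\sqrt N$ changes at most $30\sqrt N$ factors of each product. It introduces rational functions with a common denominator, whose degrees are a tame multiple of $\sqrt N$. The same bound holds for the coefficients of the $H_i$ that occur.

Let $t_0$ bound the degrees of $\kappa$, $\sigma$ and the entries of $x(0)$ as elements of $\mathbb F$. It is tame and independent of $M$. Expand in $\eta_1$, and take the coefficient of the lowest power that occurs in $(\kappa\sigma)^{N/M}\kappa^{31\sqrt N}$. This power is $O(t_0N/M)$, so only $O(t_0N/M)$ factors of each product differ from entries of $gx_\infty g^{-1}$. Together with the denominators, they have degree $O(t_0^2N/M)$. We choose $M$ so that this is at most $N$.

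Clear denominators and move the terms with $H_i$ to the right. We obtain
\[\psi(\tau,\omega)\,(\nu\varphi(g))^{BN}=\sum_{i=1}^3\tau_i^{-j(kB-1)N}\,\Pi_i,\]
where $\psi$ is a nonzero polynomial of degree at most $N$. Each term of $\Pi_i$ is the product of a polynomial of degree at most $N$ in $g,g^{-1},\tau,\omega$, of nonpositive powers of the $\tau$'s, and of a last factor. The last factor is either $(\nu\varphi(g))^{BN}$ or a product of at most $jkBN$ entries of $gx_\infty g^{-1}$.

Take the coefficient of a monomial in $\tau$ that occurs in $\psi$. Terms of the first kind do not contribute. A positive power of $\tau_i$ in $x_\infty$ occurs only in $x^{(i)}$, and only to the first order. So in a contributing term of $\Pi_i$ all but $(j+1)N$ of the entries come from $x^{(i)}$. That term lies in $\mathcal O_{e'}\mathcal I_i$ with $e'=O(N)$. For large $B$ this contradicts Proposition \ref{three}, applied with the exponent $BN$.\qed
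\end{pf}

\begin{pf*}{Proof of Theorem \ref{main}}
By Lemmas \ref{inv} and \ref{nonzero}, $f$ is a nonzero invariant in $\sa A_P$. The diagonal tuples form an irreducible variety not contained in $Y$. Since $\sa\pp\subset I$, the ideal $\sa$ vanishes on them. Thus $\Delta'(f)=0$, and by \cite{vac} $f$ is nilpotent and does not lie in $C_P$. This gives one pair $(n_0,m_0)$.

Setting the additional matrices equal to zero shows that $f$ stays nonzero for $m\ge m_0$. For $n>n_0$, make the \'etale base change that factors the characteristic polynomial of the first matrix into coprime factors of degrees $n_0$ and $n-n_0$. The tuple splits accordingly. Invariants commute with flat base change, so the ring of invariants becomes the tensor product of those for $n_0$ and $n-n_0$, localized at the resultant. The element $f\otimes1$ survives: when the first matrix of the second summand is a scalar $t$, the resultant is monic in $t$ up to sign. An \'etale algebra over a reduced ring is reduced, so $A_P^{\gl}$ is not.\qed
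\end{pf*}

\begin{cor}
Under the hypotheses of Theorem \ref{main}:
\begin{enumerate}
\item[(a)] the map $A^{\gl}\to A_P^{\gl}$ is not surjective, and $H^1(\gl,I)\ne0$;
\item[(b)] the map from the quotient of the scheme of $n$-dimensional representations of $P$ to the scheme of $n$-dimensional determinants of $P$, in the sense of \cite{che}, is not an isomorphism.
\end{enumerate}
\end{cor}
\begin{pf}
By S.~Donkin \cite{don}, $A^{\gl}$ is generated by coefficients of characteristic polynomials. Its image is therefore $C_P$, which gives (a). The scheme of determinants of $P$ is $\mathrm{Spec}\,D^{\sn}$, which is reduced. This gives (b).\qed
\end{pf}

\begin{rem}
We do not settle the case $p=2$, where the proof of Lemma \ref{rigid} breaks down. The values of $n_0$ and $m_0$ given by the proof are very large, and we do not know the least ones.
\end{rem}

\end{document}
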